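\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\clco}{\mathop{\overline{\mathrm{co}}}\nolimits}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\mean}{mean}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[A Hahn--Banach Approach to the Generalized Jacobian]
{A Hahn--Banach Approach to the Generalized Jacobian in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Jacobian of P\'ales and Zeidan is considered for locally
Lipschitz maps from a normed space into a dual space with the
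Radon--Nikod\'ym property. A short proof is given of its nonemptiness,
$\beta$-compactness and $\beta$-upper semicontinuity, of the restriction
and vectorization theorem, and of its characterization as a smallest
set-valued map. One integration over a thin box shows that this Jacobian is
the set of linear minorants of a sublinear function on a tensor product. The
rest follows from the Hahn--Banach and Banach--Alaoglu theorems. The
mean-value theorem and chain rules are deduced, and Thibault's Jacobian is
shown to be independent of the Haar-null set used to define it.
\end{abstract}

\maketitle

\section{\bf Introduction}

A basic task of nonsmooth analysis is to attach to a locally Lipschitz map
$f:\D\to Y$, where $\D$ is open in a normed space $X$, a set of linear
operators that can serve as its derivative. For $Y=\R$, Clarke \cite{Cla83}
does this in two steps. The function
\[
  f^\circ(p;h):=\limsup_{x\to p,\ t\to0^+}\frac{f(x+th)-f(x)}{t}
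\]
is sublinear in $h$, and the {\it generalized gradient} $\partial^cf(p)$ is
the set of its linear minorants. The basic properties of this set then come
from the Hahn--Banach theorem, in any dimension.

For vector-valued maps the theory took another course. In finite
dimensions, the {\it generalized Jacobian} of Clarke \cite{Cla76} and
Pourciau \cite{Pou77} is built from the derivatives of $f$ at nearby points.
Warga \cite{War81} and Fabian and Preiss \cite{FP87} proved that it is
``blind'': discarding a null set of points does not change it. For a
separable Banach space $X$ and a separable reflexive space $Y$, Thibault
\cite{Thi82} studied
\begin{equation}\label{TJ}
  \partial_Hf(p):=\clco\big\{\lim_{j\to\infty}Df(x_j)\ \big|\
     x_j\in H,\ x_j\to p\big\},
\end{equation}
where $H$ consists of points of G\^ateaux differentiability and
$\D\setminus H$ is Haar-null. We take the limit and the closure here in the
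weak operator topology.

P\'ales and Zeidan removed all restrictions on the normed space $X$, first
for finite dimensional $Y$ in \cite{PZ07a}, \cite{PZ08}, and then, in
\cite{PZ07b}, for every dual space $Y=V^*$ with the Radon--Nikod\'ym
property. Let $\Lambda(X)$ be the family of finite dimensional subspaces of
$X$. For $L\in\Lambda(X)$, let $\Omega_L(f)$ be the set of points $x$ at
which $f$ has a derivative $D_Lf(x)\in\Lin(L,Y)$ along $L$. Their
{\it $L$-Jacobian} and {\it generalized Jacobian} are
\begin{align}
  \partial_Lf(p)&:=\bigcap_{\delta>0}\clco^\beta
     \big\{D_Lf(x)\mid x\in\Omega_L(f),\ \|x-p\|<\delta\big\},\label{LJ}\\
  \partial f(p)&:=\big\{\Phi\in\Lin(X,Y)\mid
     \Phi|_L\in\partial_Lf(p)\text{ for all }L\in\Lambda(X)\big\},\label{GJ}
\end{align}
where $\beta$ is the $w^*$-operator topology. The main result of
\cite{PZ07b} is that $\partial f$ is a $\beta$-upper semicontinuous map with
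nonempty, convex, $\beta$-compact values, which is compatible with
restriction of the domain and with vectorization of the range. For further
developments see \cite{PZ09}, \cite{PZ11}, and for applications
\cite{JLM17}, \cite{GJ18}.

There are two difficulties. First, if $K\subseteq L$, then $\Omega_K(f)$ may
be larger than $\Omega_L(f)$, and one has to show that the additional points
contribute nothing new. For finite dimensional $Y$, this is derived in
\cite{PZ08} from a generalization of the Fabian--Preiss theorem. Second,
operators given on $L$ have to be extended to $X$. In \cite{PZ07b} the theory
is prepared by a compactness theorem, an extension theorem, and results on
several kinds of upper semicontinuity.

Our aim is to prove the result without these preparations and without passing
through finite dimensional ranges. The first difficulty is settled by
averaging the derivative over a box whose sides have length $t$ along $K$ and
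$t^2$ in the remaining directions of $L$. This shows that the support
functions of all the $L$-Jacobians are restrictions of {\it one} sublinear
function on $X\otimes V$. Since operators from $X$ to $V^*$ are functionals on
$X\otimes V$, the second difficulty is then settled by the scalar Hahn--Banach
theorem. Beyond textbook facts, we use only the Rademacher-type theorem on
which definition \eqref{LJ} rests. In particular, blindness is proved along
the way.

The ingredients have precedents. The scheme is Clarke's for $Y=\R$. Averaging
arguments go back to the blindness theorems cited above. Closest to ours is
the work of Hiriart-Urruty and Imbert \cite{HI98}, \cite{Imb02}, who computed
the support function of the finite dimensional Jacobian by integrating over
small cubes and obtained a chain rule from it. A recent finite dimensional
treatment by support functions is in \cite[Section 5.3]{Sch26}. What we add
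is the comparison of different subspaces by a thin box, and the resulting
reduction of the infinite dimensional theorem to the scalar Hahn--Banach
theorem.

Section 2 fixes the notation and recalls the standard facts. Section 3 contains
the main theorem and its complete proof. In Section 4 we treat the connections
with known notions and the mean-value theorem. There we also show that
\eqref{TJ} does not depend on $H$, which the introduction of \cite{PZ07b}
records as unknown. Section 5 is devoted to chain rules.

The version of \cite{PZ07b} that we have consulted is the arXiv posting, which
consists of the abstract and the introduction. Our formulations are based on
that text and on the accounts in \cite{JLM17}, \cite{GJ18}, where the main
result is cited as Theorems 3.7 and 3.8. They may therefore differ from those
of the journal version, especially in the hypotheses of the chain rules. The
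applications in \cite{PZ07b} to prederivatives, coderivatives and continuous
selections are not discussed here.

\section{\bf The $\beta$-Topology and $L$-Differentiability}

Throughout, $X$ and $V$ are real normed spaces, $Y=V^*$ has the
Radon--Nikod\'ym property, $\D\subseteq X$ is open, and $f:\D\to Y$ is locally
Lipschitz. The infimum of the Lipschitz constants of $f$ on neighborhoods of
$p$ is denoted by $\ell_f(p)$.

Give the algebraic tensor product $X\otimes V$ the norm
$\|T\|:=\inf\sum\|h_i\|\|v_i\|$, where the infimum is over all representations
$T=\sum h_i\otimes v_i$. The pairing
\[
  \pr{\Phi}{T}:=\sum\pr{\Phi h_i}{v_i}
\]
identifies $\Lin(X,Y)$ isometrically with the dual of $X\otimes V$, because
both are the space of bounded bilinear forms on $X\times V$. The
{\it $\beta$-topology} is the weakest topology making all maps
$\Phi\mapsto\pr{\Phi h}{v}$ continuous, so it is the $w^*$-topology of this
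dual. Hence bounded $\beta$-closed sets are $\beta$-compact. If
$\sigma(S,T):=\sup_{\Phi\in S}\pr{\Phi}{T}$ denotes the support function of
$S\subseteq\Lin(X,Y)$, then the separation theorem reads
\begin{equation}\label{sep}
  \clco^\beta S=\big\{\Phi\mid\pr{\Phi}{T}\le\sigma(S,T)
     \text{ for all }T\in X\otimes V\big\}.
\end{equation}
The same holds with $L\in\Lambda(X)$ in place of $X$. The spaces $L\otimes V$
form an upward directed family of linear subspaces whose union is
$X\otimes V$.

A set-valued map $\F$ from $\D$ to $\Lin(X,Y)$ is {\it $\beta$-upper
semicontinuous} if, for each $p\in\D$, every $\beta$-open set containing
$\F(p)$ contains $\F(x)$ for all $x$ near $p$. By an argument by
contradiction, this follows from the {\it sequential} condition that, whenever
$x_j\to p$ and $\Phi_j\in\F(x_j)$, the sequence $(\Phi_j)$ has a
$\beta$-cluster point in $\F(p)$.

We write $x\in\Omega_L(f)$ if $x\in\D$ and the norm limit
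\[
  D_Lf(x)h:=\lim_{t\to0}\frac{f(x+th)-f(x)}{t}
\]
exists for all $h\in L$ and is linear in $h$. Since $f$ is Lipschitz near $x$
and the unit sphere of $L$ is compact, we then have
\begin{equation}\label{fre}
  f(x+u)=f(x)+D_Lf(x)u+o(\|u\|)\qquad(u\in L).
\end{equation}
The Radon--Nikod\'ym property enters only through the following classical
result \cite[Proposition 6.41]{BL00}.

\begin{theoremA}
A Lipschitz map from an open subset of a finite dimensional space into a
Banach space with the Radon--Nikod\'ym property is differentiable almost
everywhere.
\end{theoremA}

Call $H\subseteq\D$ {\it $L$-full} if, for a dense set of points $z\in X$, it
contains Lebesgue almost every point of $\D\cap(z+L)$. By Theorem A, the set
$\Omega_L(f)$ satisfies this for {\it every} $z$. Thus $\Omega_L(f)$ is
$L$-full, and so is the intersection of the sets $\Omega_L$ of two such maps.

Finally, let $h_1,\dots,h_n$ be a basis of $L$, let $t_1,\dots,t_n>0$, and
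suppose that the box $Q=z+\sum_i[0,t_i]h_i$ lies in $\D$. Let $Q_i$ be the
face of $Q$ on which the coefficient of $h_i$ is zero. For $v\in V$, Fubini's
theorem and the fundamental theorem of calculus for real Lipschitz functions
give
\begin{equation}\label{avg}
  \mean_{y\in Q}\,\pr{D_Lf(y)h_i}{v}
   =\mean_{y\in Q_i}\Big\langle\frac{f(y+t_ih_i)-f(y)}{t_i},v\Big\rangle,
\end{equation}
where ``mean'' is the integral with respect to normalized Lebesgue measure.

\section{\bf The Generalized Jacobian and Its Support Function}

The next lemma is the only step of the proof that involves integration.

\begin{lemma}\label{box}
Let $K\subseteq L$ belong to $\Lambda(X)$, let $T\in K\otimes V$, and let
$H\subseteq\Omega_L(f)$ be $L$-full. Then, for every open set $U\subseteq\D$,
\[
  \sup_{y\in U\cap H}\pr{D_Lf(y)}{T}
   =\sup_{x\in U\cap\Omega_K(f)}\pr{D_Kf(x)}{T}.
\]
\end{lemma}

\begin{proof}
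The inequality $\le$ holds because $D_Kf=D_Lf|_K$ on $H$. For the converse,
fix $x\in U\cap\Omega_K(f)$. Extend a basis $h_1,\dots,h_k$ of $K$ to a basis
$h_1,\dots,h_n$ of $L$, and write $T=\sum_{i\le k}h_i\otimes v_i$. For $t>0$,
choose $z$ with $\|z-x\|\le t^2$ such that $H$ contains almost every point of
$\D\cap(z+L)$, and put
\[
  Q:=z+\sum_{i\le k}[0,t]\,h_i+\sum_{i>k}[0,t^2]\,h_i .
\]
If $t$ is small, then $Q\subseteq U$. Every $y\in Q$ is within $O(t^2)$ of a
point $x+u$ with $u\in K$ and $\|u\|=O(t)$. So, for $i\le k$, the Lipschitz
property and \eqref{fre} yield
\begin{align*}
  f(y+th_i)-f(y)&=f(x+u+th_i)-f(x+u)+O(t^2)\\
                &=t\,D_Kf(x)h_i+o(t),
\end{align*}
uniformly in $y\in Q$. Inserting this into \eqref{avg} with $v=v_i$ and summing
over $i\le k$, we get
\[
  \mean_{y\in Q}\,\pr{D_Lf(y)}{T}=\pr{D_Kf(x)}{T}+o(1).
\]
Almost every point of $Q$ lies in $U\cap H$, so the mean is at most the
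supremum over $U\cap H$. Let $t\to0$.
\end{proof}

Given $p\in\D$ and $T\in X\otimes V$, choose $L\in\Lambda(X)$ with
$T\in L\otimes V$ and an $L$-full set $H\subseteq\Omega_L(f)$, and define
\begin{equation}\label{s}
  s_f(p,T):=\inf_{\delta>0}\ \sup\big\{\pr{D_Lf(x)}{T}\mid
     x\in H,\ \|x-p\|<\delta\big\}.
\end{equation}

\begin{lemma}\label{sub}
The number $s_f(p,T)$ does not depend on the choice of $L$ and $H$. It is
sublinear in $T$ and upper semicontinuous in $p$, and
$|s_f(p,T)|\le\ell_f(p)\|T\|$.
\end{lemma}

\begin{proof}
Lemma \ref{box} with $K=L$ gives independence of $H$. It also shows that two
choices $L_1,L_2$ give the same value as $L_1+L_2$. For any representation
$T=\sum h_i\otimes v_i$ we may therefore take an $L$ containing all $h_i$, which
gives $|s_f(p,T)|\le\ell_f(p)\sum\|h_i\|\|v_i\|$. Sublinearity follows by using
one $L$ for two given tensors. Finally, the supremum in \eqref{s} majorizes
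$s_f(p',T)$ whenever $\|p'-p\|<\delta$, which is upper semicontinuity.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
For every $p\in\D$, the following hold.
\begin{enumerate}[\rm(i)]
\item The set $\partial f(p)$ is nonempty, convex and $\beta$-compact, its
elements have norm at most $\ell_f(p)$, and its support function is
$s_f(p,\cdot)$.
\item {\rm(Restriction.)} $\partial f(p)|_L=\partial_Lf(p)$ for all
$L\in\Lambda(X)$. Consequently, $\partial_Lf(p)|_K=\partial_Kf(p)$ for every
subspace $K\subseteq L$.
\item {\rm(Vectorization.)} Let $Z=W^*$ have the Radon--Nikod\'ym property, and
let $A:Y\to Z$ be the adjoint of an operator $B\in\Lin(W,V)$. Then
\[
  \partial(A\circ f)(p)=A\circ\partial f(p).
\]
This applies, in particular, to $Ay=(\pr{y}{v_1},\dots,\pr{y}{v_m})\in\R^m$
with $v_1,\dots,v_m\in V$.
\item {\rm(Upper semicontinuity.)} If a sequence or net $(x_j)$ in $\D$ tends to
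$p$ and $\Phi_j\in\partial f(x_j)$, then $(\Phi_j)$ has $\beta$-cluster points,
and all of them lie in $\partial f(p)$. Hence $\partial f$ is $\beta$-upper
semicontinuous.
\item {\rm(Characterization.)} The map $\partial f$ is the smallest
$\beta$-upper semicontinuous map $\F$ with $\beta$-closed convex values such
that $D_Lf(x)\in\F(x)|_L$ for all $L\in\Lambda(X)$ and $x\in\Omega_L(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying \eqref{sep} to each of the hulls in \eqref{LJ}, we obtain
\begin{equation}\label{domL}
  \partial_Lf(p)=\big\{\Phi\in\Lin(L,Y)\mid\pr{\Phi}{T}\le s_f(p,T)
     \text{ for all }T\in L\otimes V\big\}.
\end{equation}
Therefore, by \eqref{GJ},
\begin{equation}\label{dom}
  \partial f(p)=\big\{\Phi\in\Lin(X,Y)\mid\pr{\Phi}{T}\le s_f(p,T)
     \text{ for all }T\in X\otimes V\big\}.
\end{equation}
By Lemma \ref{sub}, a linear functional on $X\otimes V$ that is dominated by
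$s_f(p,\cdot)$ has norm at most $\ell_f(p)$, and so it is an element of
$\partial f(p)$. The Hahn--Banach theorem now says:
\begin{itemize}
\item[$(*)$] {\it every linear functional on a subspace of $X\otimes V$ that is
dominated there by $s_f(p,\cdot)$ extends to an element of $\partial f(p)$.}
\end{itemize}

(i) The set \eqref{dom} is convex, $\beta$-closed and bounded by $\ell_f(p)$,
hence $\beta$-compact. Apply $(*)$ to the functional
$\lambda T\mapsto\lambda s_f(p,T)$ on $\R T$. This gives
$\Phi\in\partial f(p)$ with $\pr{\Phi}{T}=s_f(p,T)$.

(ii) One inclusion is the definition \eqref{GJ}. By \eqref{domL}, the other is
$(*)$ for the subspace $L\otimes V$.

(iii) For $T=\sum h_i\otimes w_i\in L\otimes W$, put $T':=\sum h_i\otimes Bw_i$,
so that $\pr{A\circ\Phi}{T}=\pr{\Phi}{T'}$. On the $L$-full set $H=\Omega_L(f)$
we have $D_L(A\circ f)=A\circ D_Lf$. Thus \eqref{s} gives
$s_{A\circ f}(p,T)=s_f(p,T')$. By (i), the two sets in question are convex and
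$\beta$-compact and have the same support function, so they coincide.

(iv) By (i), $(\Phi_j)$ is eventually bounded, so it has a $\beta$-cluster
point. Every such point $\Phi$ satisfies
\[
  \pr{\Phi}{T}\le\limsup_j s_f(x_j,T)\le s_f(p,T)\qquad(T\in X\otimes V),
\]
and hence belongs to $\partial f(p)$.

(v) Since $D_Lf(x)\in\partial_Lf(x)$, the map $\partial f$ has the listed
properties by (i), (ii) and (iv). Let $\F$ be another such map, and let
$c>\sigma(\F(p),T)$. For $x$ near $p$, the set $\F(x)$ lies in the $\beta$-open
half-space $\{\Phi\mid\pr{\Phi}{T}<c\}$, so $s_f(p,T)\le c$ by \eqref{s}. Thus
$s_f(p,\cdot)\le\sigma(\F(p),\cdot)$, and \eqref{sep} gives
$\partial f(p)\subseteq\F(p)$.
\end{proof}

Restriction to $L$ is linear and $\beta$-continuous, so (ii) transfers (i),
(iii) and (iv) to the $L$-Jacobians. They also have a description in Clarke's
style, in which null sets may be discarded.

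\begin{corollary}\label{clus}
Let $H\subseteq\Omega_L(f)$ be $L$-full, and let $\Delta$ be the set of
$\beta$-cluster points of the sequences $(D_Lf(x_j))$ with $x_j\in H$ and
$x_j\to p$. Then $\partial_Lf(p)=\clco^\beta\Delta$.
\end{corollary}

\begin{proof}
Let $T\in L\otimes V$. By \eqref{s}, $\sigma(\Delta,T)\le s_f(p,T)$, and
$\pr{D_Lf(x_j)}{T}\to s_f(p,T)$ for one of these sequences. That sequence is
bounded and so has a $\beta$-cluster point. Hence $\sigma(\Delta,T)=s_f(p,T)$.
Now compare \eqref{sep} with \eqref{domL}.
\end{proof}

\section{\bf Connections with Known Notions and the Mean-Value Theorem}

Evaluating $s_f$ on elementary tensors recovers Clarke's generalized gradient,
a fan of Ioffe's type \cite{Iof81}, and the closed convex hull of Thibault's
limit set $\delta f(p,h)$. The latter consists of the $w^*$-cluster points of
the sequences $(f(x_j+t_jh)-f(x_j))/t_j$ with $x_j\to p$ and $t_j\to0^+$.

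\begin{theorem}
For $p\in\D$, $v\in V$ and $h\in X$, we have
$v\circ\partial f(p)=\partial^c(v\circ f)(p)$ and
\[
  \partial f(p)h
  =\big\{y\in Y\mid\pr{y}{v'}\le(v'\circ f)^\circ(p;h)\ \ \forall v'\in V\big\}
  =\clco^{w^*}\delta f(p,h).
\]
\end{theorem}

\begin{proof}
Take $L=\R h$. Each number $\pr{D_Lf(x)h}{v}$ is a limit of the quotients
$\pr{f(x+th)-f(x)}{v}/t$, and each such quotient is a mean of these numbers
over the segment $[x,x+th]$. Hence
\[
  s_f(p,h\otimes v)=(v\circ f)^\circ(p;h).
\]
As a function of $h$, the left side is the support function of the convex
$w^*$-compact set $v\circ\partial f(p)$. As a function of $v$, it is that of the
convex $w^*$-compact set $\partial f(p)h$. The right side, as a function of $v$,
is the support function of $\delta f(p,h)$, since bounded sequences in $Y$ have
$w^*$-cluster points. The three equalities follow by separation.
\end{proof}

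\begin{theorem}
If $[a,b]\subseteq\D$, then $f(b)-f(a)$ belongs to the norm-closed convex hull
of
\[
  S:=\bigcup_{0<t<1}\partial f\big(a+t(b-a)\big)(b-a).
\]
\end{theorem}

\begin{proof}
Put $h=b-a$ and $L=\R h$. By Theorem A and Theorem \ref{main}(ii), we have
$D_Lf(a+th)h\in S$ for almost every $t\in[0,1]$. Thus, for all $y^*\in Y^*$,
\[
  y^*\big(f(b)-f(a)\big)=\int_0^1y^*\big(D_Lf(a+th)h\big)\,dt\le\sup y^*(S),
\]
and the separation theorem in $Y$ applies.
\end{proof}

Recall that a subset of a separable Banach space $X$ is {\it Haar-null} if it
lies in a universally measurable set $N$ all of whose translates are null for
some Borel probability measure $\mu$ on $X$. The first step of the next proof
is the usual Fubini argument for such sets (cf.\ \cite{Chr73}).

\begin{theorem}
Let $X$ be a separable Banach space, let $Y$ be separable and reflexive, and let
$V=Y^*$. If $f$ is G\^ateaux differentiable on $H\subseteq\D$ and
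$\D\setminus H$ is Haar-null, then $\partial_Hf(p)=\partial f(p)$ for all
$p\in\D$.
\end{theorem}

\begin{proof}
Take $N\supseteq\D\setminus H$ and $\mu$ as above. After a translation, we may
assume that $0$ is in the support of $\mu$. Let $L\in\Lambda(X)$ and $a\in X$.
For every $u\in L$, the set $\{z\mid a+z+u\in N\}$ is $\mu$-null. By Fubini's
theorem, $N\cap(a+z+L)$ is Lebesgue null in $a+z+L$ for $\mu$-almost every $z$,
and so for some $z$ of arbitrarily small norm. Hence $H$ is $L$-full for every
$L$.

The weak operator topology is $\beta$ here, and it is metrizable on bounded sets
because $X\otimes V$ is separable. Bounded sequences therefore have
$\beta$-convergent subsequences. As in Corollary \ref{clus}, the set of limits
in \eqref{TJ} has support function $s_f(p,\cdot)$, now on all of $X\otimes V$.
Compare \eqref{sep} with \eqref{dom}.
\end{proof}

\section{\bf Chain Rules}

In this section $Z=W^*$ has the Radon--Nikod\'ym property, $g$ is a locally
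Lipschitz $Z$-valued map on an open subset of $Y$ containing $f(\D)$, and
$q=f(p)$. In the first two statements, $Y$ may be an arbitrary normed space.
The following lemma rests on an observation familiar from the chain rule of
Ambrosio and Dal Maso \cite{AD90}.

\begin{lemma}\label{fac}
If $x\in\Omega_L(f)\cap\Omega_L(g\circ f)$, then
\[
  D_L(g\circ f)(x)\in\partial g(f(x))\circ D_Lf(x).
\]
\end{lemma}

\begin{proof}
Put $A=D_Lf(x)$, $B=D_L(g\circ f)(x)$ and $M=A(L)$. Since $g$ is locally
Lipschitz, for $h\in L$ we have
\[
  g(f(x)+tAh)=g(f(x+th))+o(t)=g(f(x))+tBh+o(t).
\]
So $Bh$ depends only on $Ah$, and necessarily linearly. Thus
$f(x)\in\Omega_M(g)$ and $B=D_Mg(f(x))\circ A$. By Theorem \ref{main}(ii),
$D_Mg(f(x))$ extends to an element of $\partial g(f(x))$.
\end{proof}

We begin with the nonsmooth-smooth rule.

\begin{theorem}
Let $A\in\Lin(X,Y)$, and assume that, for every $h\in X$, the quotient
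$(f(x+th)-f(x))/t$ tends to $Ah$ in norm as $x\to p$ and $t\to0^+$. Then
\[
  \partial(g\circ f)(p)\subseteq\partial g(q)\circ A.
\]
\end{theorem}

\begin{proof}
Let $T=\sum h_i\otimes w_i$, where $(h_i)$ is a basis of some $L\in\Lambda(X)$,
and put $T'=\sum Ah_i\otimes w_i$. By Theorem \ref{main}(i), it suffices to show
that $s_{g\circ f}(p,T)\le s_g(q,T')$.

Choose $x_j\to p$ in $\Omega_L(g\circ f)$ such that $B_j:=D_L(g\circ f)(x_j)$
satisfies $\pr{B_j}{T}\to s_{g\circ f}(p,T)$. If $t_j\to0^+$ fast enough, then,
uniformly for $u\in Q^j:=\sum_i[0,t_j]h_i$,
\begin{align*}
  g(f(x_j+u))&=g(f(x_j))+B_ju+o(t_j),\\
  f(x_j+u)&=f(x_j)+Au+o(t_j).
\end{align*}
The first relation comes from \eqref{fre}. The second holds because the assumed
convergence is uniform on compact sets of directions, $f$ being Lipschitz near
$p$. Hence $G_j(u):=g(f(x_j)+Au)$ equals $G_j(0)+B_ju+o(t_j)$ on $Q^j$, and
\eqref{avg} gives
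\[
  \mean_{u\in Q^j}\,\pr{D_LG_j(u)}{T}=\pr{B_j}{T}+o(1).
\]
By Lemma \ref{fac}, applied to the inner map $u\mapsto f(x_j)+Au$, the integrand
is at most $s_g(f(x_j)+Au,T')$. By Lemma \ref{sub}, this is at most
$s_g(q,T')+o(1)$, uniformly on $Q^j$. Let $j\to\infty$.
\end{proof}

For the nonsmooth-nonsmooth rule, we return to the standing assumptions on $Y$
and regard $V$ as a subspace of $Y^*$.

\begin{theorem}
We always have
\begin{equation}\label{ch1}
  \partial(g\circ f)(p)\subseteq\bigcap_{\delta>0}\clco^\beta
    \bigcup_{x\in\D,\ \|x-p\|<\delta}\partial g(f(x))\circ\partial f(x).
\end{equation}
Moreover,
\begin{equation}\label{ch2}
  \partial(g\circ f)(p)\subseteq
    \clco^\beta\big(\partial g(q)\circ\partial f(p)\big)
\end{equation}
holds under either of the following conditions:
\begin{enumerate}[\rm(a)]
\item for each $h\in X$ there is a norm-compact set $C\subseteq Y$ such that
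$\sup_{\Phi\in\partial f(x)}\dist(\Phi h,C)\to0$ as $x\to p$;
\item for each $w\in W$ there is a norm-compact set $C\subseteq V$ such that
$\sup_{\Psi\in\partial g(y)}\dist(w\circ\Psi,C)\to0$ as $y\to q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T\in L\otimes W$, and compute $s_{g\circ f}(p,T)$ on the $L$-full set
$\Omega_L(f)\cap\Omega_L(g\circ f)$. Lemma \ref{fac} and Theorem \ref{main}(ii)
provide $x_j\to p$, $\Phi_j\in\partial f(x_j)$ and
$\Psi_j\in\partial g(f(x_j))$ with
\[
  \pr{\Psi_j\circ\Phi_j}{T}\to s_{g\circ f}(p,T).
\]
In view of \eqref{sep}, this proves \eqref{ch1}.

By Theorem \ref{main}(iv), we may pass to a subnet along which
$\Phi_j\to\Phi\in\partial f(p)$ and $\Psi_j\to\Psi\in\partial g(q)$ in the
$\beta$-topologies. A $w^*$-convergent net whose distance from a norm-compact
set tends to zero converges in norm to a point of that set. So, under (a),
$\Phi_jh\to\Phi h$ in norm for all $h$. Under (b),
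$w\circ\Psi_j\to w\circ\Psi\in V$ in norm for all $w$. As both nets are bounded,
in either case $\pr{\Psi_j\Phi_jh}{w}\to\pr{\Psi\Phi h}{w}$. Thus
$s_{g\circ f}(p,T)=\pr{\Psi\circ\Phi}{T}$, and \eqref{ch2} follows from
\eqref{sep}.
\end{proof}

Condition (a) is automatic if $Y$ is finite dimensional. In general, some
condition is needed for \eqref{ch2}. Indeed, let $f:(-1,1)\to\ell_1=c_0^*$ be
the Lipschitz map with $f(0)=0$ and $f'(t)=e_n$ for $2^{-n}<|t|<2^{1-n}$, and
let $g(y)=\sum_n y_n$. Then $\partial f(0)=\{0\}$ by Corollary \ref{clus},
whereas $g(f(t))=t$.

We close with the sum rule and an exact smooth-nonsmooth rule.

\begin{theorem}
If $f_1,f_2:\D\to Y$ are locally Lipschitz, then
\[
  \partial(f_1+f_2)(p)\subseteq\partial f_1(p)+\partial f_2(p).
\]
If $g$ is strictly Fr\'echet differentiable at $q$ and its derivative $A$ is the
adjoint of an operator in $\Lin(W,V)$, then
$\partial(g\circ f)(p)=A\circ\partial f(p)$.
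\end{theorem}

\begin{proof}
Taking $H=\Omega_L(f_1)\cap\Omega_L(f_2)$ in \eqref{s}, we get
$s_{f_1+f_2}\le s_{f_1}+s_{f_2}$. This is the sum rule, since both sets are
convex and $\beta$-compact. In the second statement, $r:=g\circ f-A\circ f$
satisfies $\ell_r(p)=0$, so $\partial(\pm r)(p)=\{0\}$. Two applications of the
sum rule give $\partial(g\circ f)(p)=\partial(A\circ f)(p)$, and Theorem
\ref{main}(iii) completes the proof.
\end{proof}

\end{document}
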